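\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\llcorner}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[Flat flow is a weak solution]{The flat flow solves the volume preserving mean curvature flow equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every flat flow obtained from the volume constrained minimizing movements scheme is a weak solution of the volume preserving mean curvature flow. The result holds in all dimensions and does not assume the convergence of the perimeters. The mean curvature is understood in the generalized sense of R\"oger, and in the plane we show that it is the distributional one. The main tool is a parabolic Alexandrov--Bakelman--Pucci estimate for the distance functions of the discrete flow.
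\end{abstract}

\maketitle

\section{Introduction}

The volume preserving mean curvature flow moves sets $E_t\subset\R^{n+1}$ with normal velocity
\begin{equation}\label{flow}
V_t=-(H_{E_t}-\bar H_{E_t})\qquad\text{on }\pa E_t,
\end{equation}
where $\bar H_{E_t}$ is the average of the mean curvature over the boundary. Smooth solutions may develop singularities. A candidate for a global solution, the \emph{flat flow}, is produced by the minimizing movements method of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}. It was adapted to \eqref{flow} by Mugnai--Seis--Spadaro \cite{MSS} with a volume penalization, and by Julin \cite{J} with the exact constraint. In the latter scheme $E_k^h$ minimizes
\begin{equation}\label{scheme}
P(E)+\frac1h\int_E\bar d_{E^h_{k-1}}\,dx\qquad\text{among sets with }|E|=|E_0|,
\end{equation}
and a flat flow is a limit of these sets as the time step $h$ tends to zero.

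Whether this limit solves \eqref{flow} is a separate question. By \cite[Theorem 2]{J} it is a distributional solution if $n\le6$ and if one assumes that
\begin{equation}\label{energy}
\lim_{h\to0}P(E_t^h)=P(E_t)\qquad\text{for a.e. }t>0 .
\end{equation}
Arya--Jeon--Julin \cite{AJJ} prove eventual smoothness for $n\le2$ when the flow converges to a single ball, and they point out that the flat flow is not known to be a distributional solution in general. For the scheme without constraint, \eqref{energy} holds in the mean convex case \cite{DL}. For that scheme De Gennaro--Stuvard \cite{DS} recently removed the assumption \eqref{energy} when $n\le 6$: the limit varifolds form a Brakke flow, and the sets move by the mean curvature of these varifolds. The volume constraint brings a further difficulty when sheets of the boundary pile up in the limit. For instance, in the weak solutions of \eqref{flow} which Takasao \cite{Ta} obtains by a phase field method, the Lagrange multiplier appears divided by the multiplicity.

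Our main result needs neither \eqref{energy} nor a bound on the dimension, and no multiplicity appears in the equation. The two notions of solution are given in Definition \ref{def:sol}.

\begin{theorem}\label{thm1}
Let $n\ge1$ and let $E_0\subset\R^{n+1}$ be a nonempty, open and bounded set of finite perimeter. Then every flat flow starting from $E_0$ is a generalized distributional solution of \eqref{flow}. If \eqref{energy} holds, then it is a distributional solution.
\end{theorem}

The two notions have the same equation. In the generalized one, as in \cite{Ro,ST,DS}, the mean curvature of $\pa^*E_t$ is that of an integral varifold containing it, and it depends only on $E_t$. In the other one, $\pa^*E_t$ itself must have first variation in $L^2$. In the plane we prove this as well, so that the conclusion of \cite[Theorem 2]{J} holds there with no assumption.

\begin{theorem}\label{thm2}
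Let $n=1$ and let $E_0$ be as above. Then every flat flow starting from $E_0$ is a distributional solution of \eqref{flow}. Moreover, along a subsequence, $P(E^h_t)\to P(E_t)$ for a.e. $t$ such that $\bar H_{E_t}\ne0$.
\end{theorem}

For $n\ge2$ we do not know whether $\pa^*E_t$ has first variation in $L^2$ without \eqref{energy}. We also do not prove a Brakke inequality.

\begin{remark}
The proof of Theorem \ref{thm1} uses the scheme only through Proposition \ref{prop:known} and Lemma \ref{lem:Linfty}, and through the conservation of volume in the identification of the multiplier. If $|\pa E_0|=0$, these estimates hold in all dimensions for the unconstrained scheme, with zero multiplier (see \cite{LS,MSS}). Hence its flat flows satisfy $V_t=-H_{E_t}$ in the generalized sense before extinction. This extends the evolution law for the sets in \cite{DS}, though not their Brakke inequality, to $n\ge7$.
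\end{remark}

The main step is Proposition \ref{prop:contact}. It implies that almost every point of $\pa^*E_t$ is touched from both sides by balls which contain no limit points of the discrete boundaries. At such points the equation follows from the maximum principle, whatever the number of sheets. Several ingredients have a history. The heat inequality for the distance function is due to Soner \cite{So}, and it was used for minimizing movements in \cite{CMP}. Measuring contact sets is the method of \cite{Sa,DM,DGS}. Discrete parabolic estimates for the present scheme appear in \cite{AJJ}, where the multiplier is also absorbed by adding its primitive. The use of the maximum principle at almost every point of a varifold with multiplicity goes back to Sch\"atzle \cite{Sc}. Theorem \ref{thm2} rests on a different argument, which excludes topological changes of the discrete flow just after almost every time.

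\section{Preliminaries}

We follow \cite{Ma} for sets of finite perimeter and \cite{Si} for varifolds. The signed distance $\bar d_F$ from $\pa F$ is negative in $F$, the normal $\nu_E$ is the outer one, and balls have positive mean curvature. We write $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$, and $Z_t$ for the time slices of a set $Z\subset\R^{n+1}\times\R$.

\begin{definition}
Set $E_0^h=E_0$, let $E^h_k$ be any minimizer of \eqref{scheme} for $k\ge1$, and put $E_t^h=E_k^h$ for $t\in[kh,(k+1)h)$. A family $(E_t)_{t\ge0}$ is a \emph{flat flow} if $|E^h_t\Delta E_t|\to0$ for a.e. $t$ along a sequence $h\to0$.
\end{definition}

Flat flows exist by \cite[Theorem 1]{J}. We fix one, together with its sequence, and pass to subsequences without relabeling. The constants $c,C>0$ depend only on $n$, $|E_0|$ and $P(E_0)$ unless stated otherwise. We abbreviate
\[
\Gamma_k=\pa E_k^h,\qquad d_k=\bar d_{E_k^h},\qquad \Omega_k=E^h_k\Delta E^h_{k-1},\qquad P_k=P(E^h_k),\qquad D_k=P_{k-1}-P_k,
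\]
and denote by $\nu_k$ and $H_k$ the normal and the mean curvature of $\pa^*E_k^h$. We put $w_k=\int_{\pa^*E^h_k}H_k^2\,d\Ha^n$. The next proposition collects \cite[Propositions 2.2, 3.1, 3.2, Lemmas 4.2, 4.3]{J} and estimates from the proofs of Lemma 4.2 and Theorem 1 there.

\begin{proposition}\label{prop:known}
For small $h$ and all $k\ge1$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $E_k^h$ is open, and $P_k\le P(G)+Ch^{-1/2}|E^h_k\Delta G|$ whenever $E_k^h\Delta G$ lies in a ball of radius $c\sqrt h$. The reduced boundary is a $C^2$-hypersurface, and the rest of $\Gamma_k$ is closed and of dimension at most $n-7$. The function $H_k$ is the distributional mean curvature, and for some $\lambda_k\in\R$
\begin{equation}\label{EL}
d_{k-1}=h(\lambda_k-H_k)\qquad\text{on }\pa^*E^h_k .
\end{equation}
\item For $x\in\Gamma_k$ and $r\le\sqrt h$, both $E_k^h$ and its complement have measure at least $cr^{n+1}$ in $B_r(x)$, and $P(E^h_k,B_r(x))\ge cr^n$. Moreover $|d_{k-1}|\le C\sqrt h$ on $\Gamma_k$ and $|H_k|\le C/\sqrt h$.
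\item We have
\[
\int_{\Omega_k}|d_{k-1}|\,dx\le hD_k,\qquad \int_{\Gamma_k}d_{k-1}^2\,d\Ha^n\le ChD_k,\qquad h(w_k+\lambda_k^2)\le C(h+D_k).
\]
\item For every $T$ the sets $E^h_t$ with $t\le T$ lie in a ball independent of $h$. If $s,t\ge h$ and $|t-s|\le1$, then $|E_t^h\Delta E^h_s|\le C\sqrt{|t-s|+h}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:Linfty}
We have $|d_{k-1}|\le C\sqrt h$ in $\Omega_k$. Moreover $|\Omega_1|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $y\in E^h_{k-1}\setminus E^h_k$ and $d_{k-1}(y)=-M\sqrt h$ with $M$ large. By Proposition \ref{prop:known}(ii) the ball $B_{2\sqrt h}(y)$ misses $\Gamma_k$, and hence $E_k^h$. Fix $x\in\Gamma_k$. Remove from $E^h_k$ its part in $B_{\sqrt h}(x)$, which has volume $m\ge ch^{(n+1)/2}$, and add the ball of volume $m$ centered at $y$. The perimeter grows by at most $Ch^{n/2}$, while the second term in \eqref{scheme} drops by at least $(M-C)m/\sqrt h$. Minimality gives $M\le C$. The case $y\in E_k^h\setminus E^h_{k-1}$ is symmetric.

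Since $d_0<0$ in $E_0$, Proposition \ref{prop:known}(iii) gives $|E_0\setminus E_1^h|\to0$. The two sets have equal volume, so $|\Omega_1|\to0$.
\end{proof}

After changing $E_t$ for a null set of times, we may thus assume that $E^h_t\to E_t$ for every $t$ and that $t\mapsto E_t$ is continuous in $L^1$ on $[0,\infty)$.

For $t\in[kh,(k+1)h)$ with $k\geq1$ we put $d^h(\cdot,t)=d_k$, $\lambda^h(t)=\lambda_k$ and $w^h(t)=w_k$. We set $\lambda^h=w^h=0$ on $[0,h)$. Since $\sum_kD_k\le P(E_0)$, both $w^h$ and $(\lambda^h)^2$ are bounded in $L^1(0,T)$ for every $T$. Along a subsequence,
\[
\lambda^h\rightharpoonup\lambda,\quad|\lambda^h|\rightharpoonup\Lambda\quad\text{in }L^2_{\rm loc}[0,\infty),\qquad \mu^h:=(\Ha^n\res\pa^*E^h_t)\otimes dt\overset{*}{\rightharpoonup}\mu ,
\]
and by Helly's theorem $P(E^h_t)\to P_\infty(t)$ for every $t$. The measure $\mu$ gives no mass to any time slice.

We use the following theorem of Menne \cite[Theorem 1]{Me}. \emph{If $V$ is an integral $n$-varifold with locally bounded first variation, then $\|V\|$-almost all of the space is covered by countably many $C^2$-hypersurfaces, and on each of them the mean curvature vector $\mathbf H_V$ agrees $\|V\|$-a.e. with the classical one.} Two $C^2$-hypersurfaces have the same mean curvature vector a.e. on their intersection. Therefore the function $H_E$ below, introduced by R\"oger \cite{Ro}, does not depend on $V$.

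\begin{definition}\label{def:sol}
A set $E$ of finite perimeter has \emph{generalized mean curvature} if there is an integral varifold $V$ with $\|V\|\ge\Ha^n\res\pa^*E$ and $\delta V=-\mathbf H_V\|V\|$, where $\mathbf H_V\in L^2(\|V\|)$. We then set $H_E=-\mathbf H_V\cdot\nu_E$ on $\pa^*E$ and denote its average over $\pa^*E$ by $\bar H_E$.

A family $(E_t)_{t\ge0}$ is a \emph{generalized distributional solution} of \eqref{flow} starting from $E_0$ if the following hold.
\begin{enumerate}
\item For a.e. $t$ the set $E_t$ has generalized mean curvature, and $\int_0^T\|H_{E_t}\|^2_{L^2(\pa^*E_t)}\,dt<\infty$ for every $T$.
\item For every $\phi\in C^1_c(\R^{n+1}\times[0,\infty))$,
\[
\int_0^\infty\!\!\int_{E_t}\pa_t\phi\,dx\,dt+\int_{E_0}\phi(\cdot,0)\,dx=\int_0^\infty\!\!\int_{\pa^*E_t}(H_{E_t}-\bar H_{E_t})\phi\,d\Ha^n\,dt .
\]
\end{enumerate}
It is a \emph{distributional solution} if, in addition, for a.e. $t$ one may take as $V$ the multiplicity one varifold of $\pa^*E_t$. This is \cite[Definition 4.5]{J}.
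\end{definition}

\section{Contact estimates}

The goal of this section is the following proposition. Part (iii) is the Alexandrov--Bakelman--Pucci estimate.

\begin{proposition}\label{prop:contact}
Along a subsequence, $d^h$ converges at every point of $\R^{n+1}\times(0,\infty)$ to a function $d$. There is a countable set $\mathcal J\subset(0,\infty)$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Up to a null set, the ball $B_{|d(y,t)|}(y)$ lies in $E_t$ if $d(y,t)<0$ and in its complement if $d(y,t)>0$. In particular $d(\cdot,t)=0$ on $\pa^*E_t$.
\item At a.e. point of $\{d\ne0\}$ the function $d$ is differentiable in time, has a second order Taylor expansion in space, and satisfies
\[
d\,(\pa_td-\Delta d+\lambda)\ge0 .
\]
\item For every $T$ there is $r_T>0$ with the following property. Let $d(x_0,t_0)=0$, $r\le r_T$, $r^2<t_0\le T$ and $|e|=1$. Then there is a compact set $S\subset Q_{3r}(x_0,t_0)$ with
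\[
\mu(S)\ge c\,r^{n+2}
\]
such that, for every $(x,t)\in S$ with $t\notin\mathcal J$, some $y\in\bar B_{r/8}(x_0+\frac r4e)$ satisfies $|x-y|=|d(y,t)|$.
\end{enumerate}
\end{proposition}

We first study a single step of the scheme.

\begin{lemma}\label{lem:foot}
Let $k\ge2$, let $s=d_k(y)\ne0$, and let $x$ be a point of $\Gamma_k$ nearest to $y$. Then $x\in\pa^*E^h_k$ and $y=x+s\nu_k(x)$, and the principal curvatures at $x$ satisfy $1+s\kappa_i\ge0$. Moreover
\begin{equation}\label{foot1}
s\big(d_{k-1}(y)-d_k(y)\big)\le hs\big(\lambda_k-H_k(x)\big),
\end{equation}
and $s\Delta d_k(y)\le sH_k(x)$ if $d_k$ has a second order expansion at $y$. If $y\notin\Omega_k$, then
\begin{equation}\label{foot2}
d_{k-1}(y)^2-d_k(y)^2\le2hs\big(\lambda_k-H_k(x)\big)+Ch .
\end{equation}
Finally, for every $y\in\R^{n+1}$,
\begin{equation}\label{foot3}
d_{k-1}(y)^2-d_k(y)^2\le2h|d_k(y)||\lambda_k|+Ch .
\end{equation}
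\end{lemma}

\begin{proof}
The ball $B_{|s|}(y)$ misses $\Gamma_k$. Hence a tangent cone to $\Gamma_k$ at $x$ is an area minimizing cone contained in a half-space. It is therefore a hyperplane \cite[Theorem 36.5]{Si}, and $x$ is a regular point. Comparison with the ball gives $1+s\kappa_i\ge0$.

Assume $s>0$, the other case being symmetric. Since $d_{k-1}$ is $1$-Lipschitz, $d_{k-1}(y)\le s+d_{k-1}(x)$. By \eqref{EL} this is \eqref{foot1}. If $y\notin\Omega_k$, then $d_{k-1}(y)\ge0$, so we may square the inequality. Using $d_{k-1}(x)^2\le Ch$ we get \eqref{foot2}. As $sH_k(x)\ge-n$, this implies \eqref{foot3} outside $\Omega_k\cup\Gamma_k$. On $\Omega_k\cup\Gamma_k$ we have $d_{k-1}^2\le Ch$ by Lemma \ref{lem:Linfty} and Proposition \ref{prop:known}(ii).

For the Laplacian, note that $d_k\le s$ on the translated surface $\Gamma_k+s\nu_k(x)$, with equality at $y$, and that $\nabla d_k(y)=\nu_k(x)$. So the tangential part of $D^2d_k(y)$ is at most the second fundamental form at $x$. The second derivative in the direction $\nu_k(x)$ is zero, since $d_k$ is affine between $x$ and $y$.
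\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:contact}}]
\emph{Step 1: convergence and} (i). Fix $R$ and $T$. By \eqref{foot3} and Proposition \ref{prop:known}(iv) there is $C'$ such that
\[
k\mapsto d_k(y)^2+C'h\sum_{j=1}^k(1+|\lambda_j|)
\]
is nondecreasing for $|y|\le R$ and $1\le k\le T/h$. The added terms converge uniformly to the continuous function $C'\int_0^t(1+\Lambda)$. Apply Helly's theorem at the rational points $y$, and use that $d_k$ is $1$-Lipschitz. We find that $|d^h|$ converges everywhere to a function $\delta$, along a subsequence. Let $\mathcal J$ be the countable set of times at which $\delta(y,\cdot)$ is discontinuous for some rational $y$. By monotonicity,
\begin{equation}\label{contconv}
|d^h(y_h,t_h)|\to\delta(y,t)\qquad\text{if }(y_h,t_h)\to(y,t)\text{ and }t\notin\mathcal J .
\end{equation}
If $0<r<\delta(y,t)$, then for small $h$ the ball $B_r(y)$ lies in $E^h_t$ or in its complement. Since $E^h_t\to E_t$, the same alternative occurs for all small $h$. Thus $d^h$ converges, and (i) holds.

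\emph{Step 2: proof of} (ii). Let $d(y_0,t_0)>0$ and $t_0\notin\mathcal J$. The negative case is symmetric. By \eqref{contconv} there is a cylinder $Q$ centered at $(y_0,t_0)$ in which $|d^h|\ge c_0>0$ for small $h$. By Lemma \ref{lem:Linfty} the sign of $d^h$ cannot change there between two steps, so $d^h\ge c_0$ in $Q$. In particular $D^2d^h\le c_0^{-1}I$ in $Q$, and the singular part of the measure $\Delta d_k$ is nonpositive. Lemma \ref{lem:foot} then gives
\[
\Delta d_k\le\frac{d_k-d_{k-1}}h+\lambda_k
\]
in the sense of distributions. In the limit, $\pa_td-\Delta d+\lambda\ge0$ in $\mathcal D'(Q)$.

The function $d$ is semiconcave in space and, by Step 1, of bounded variation in time, uniformly in $Q$. So $\Delta d$ and $\pa_td$ are Radon measures. Their absolutely continuous parts are the pointwise derivatives, which exist a.e. by the theorems of Alexandrov and Lebesgue. Taking absolutely continuous parts proves (ii) in $Q$. Countably many such cylinders cover almost all of $\{d\neq0\}$.

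\emph{Step 3: proof of} (iii). Since $\Lambda\in L^2(0,T)$, the Cauchy--Schwarz inequality allows us to choose $r_T$ so that $\int_{t_0-r^2}^{t_0}\Lambda\,dt\le r/16$. Let $Y=\bar B_{r/8}(x_0+\frac r4e)$, $k_0=\lfloor(t_0-r^2)/h\rfloor$ and $k_1=\lfloor t_0/h\rfloor$. For $k_0\le k\le k_1$ define
\[
U_k=d_k^2+4rh\sum_{j=k_0+1}^k|\lambda_j|-(k-k_0)h,\qquad W_k=\min\{U_k,0\}.
\]
Then $W_{k_0}=0$. Since $d_{k_1}(x_0)\to0$, on $Y$ we have $U_{k_1}\le\frac9{64}r^2+\frac14r^2-r^2+o(1)\le-r^2/2$. Hence
\begin{equation}\label{abp1}
c\,r^{n+3}\le\sum_{k=k_0+1}^{k_1}\int_{A_k}(W_{k-1}-W_k)\,dy,\qquad A_k:=\{y\in Y:W_{k-1}(y)>W_k(y)\}.
\end{equation}
On $A_k$ we have $U_k<0$, and thus $|d_k|<2r$. Using \eqref{foot3}, we also have there
\begin{equation}\label{abp2}
0<W_{k-1}-W_k\le U_{k-1}-U_k=d_{k-1}^2-d_k^2-4rh|\lambda_k|+h\le Ch .
\end{equation}

Let $S_k$ be the set of points $x\in\Gamma_k$ such that $|x-y|=|d_k(y)|\le2r$ for some $y\in Y$. Take $y\in A_k\setminus(\Omega_k\cup\Gamma_k)$ and write $y=x+s\nu_k(x)$ as in Lemma \ref{lem:foot}. Then $x\in S_k$, and the first inequalities in \eqref{abp2} together with \eqref{foot2} give $sH_k(x)\le C$. So the Jacobian of the map $(x,s)\mapsto x+s\nu_k(x)$ at this point satisfies
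\[
0\le\prod_{i=1}^n(1+s\kappa_i)\le e^{sH_k(x)}\le C .
\]
The area formula yields $|A_k|\le Cr\,\Ha^n(S_k)+|\Omega_k|$. By \eqref{abp1} and \eqref{abp2},
\[
c\,r^{n+3}\le Cr\sum_{k=k_0+1}^{k_1}h\,\Ha^n(S_k)+Ch\sum_{k=k_0+1}^{k_1}|\Omega_k| .
\]
The last term tends to zero, because $|\Omega_k|\le C\sqrt h$. Hence the sets $S^h=\bigcup_kS_k\times[kh,(k+1)h)$ satisfy $\liminf\mu^h(S^h)\ge cr^{n+2}$.

Let $S$ be the set of cluster points of sequences $(x_h,t_h)\in S^h$. It is a compact subset of $Q_{3r}(x_0,t_0)$. Every neighborhood of $S$ contains $S^h$ for small $h$, so $\mu(S)\ge cr^{n+2}$. The last property of $S$ follows from \eqref{contconv}.
\end{proof}

\section{The equation for the flat flow}

Let $\chi(x,t)=\chi_{E_t}(x)$ and $\sigma=(\Ha^n\res\pa^*E_t)\otimes dt$. We first show that the flat flow has a normal velocity. Slicing the space-time boundary for this purpose is as in \cite{ST}.

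\begin{lemma}\label{lem:velocity}
There is $v\in L^1_{\rm loc}(\sigma)$ such that $\pa_t\chi=v\sigma$ in $\R^{n+1}\times(0,\infty)$. Moreover, $\sigma$ is concentrated on countably many compact sets $N\subset\{(x,t):t>0,\ x\in\pa^*E_t\}$ of the following kind. After a rotation in space, $N$ lies in the graph $\{x_{n+1}=F(x',t)\}$ of a Lipschitz function $F\in C^1$, and
\begin{equation}\label{chart}
\nu_{E_t}(x)=\frac{(-\nabla F,1)}{\sqrt{1+|\nabla F|^2}},\qquad v=\frac{\pa_tF}{\sqrt{1+|\nabla F|^2}}\qquad\text{on }N .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that $\mu(Z)=0$ if $Z$ is a Borel set with $\Ha^n(Z_t)=0$ for a.e. $t$.

Fix $M\ge1$ and call $x\in\Gamma_k$ good if
\[
\int_{\Gamma_k\cap B_r(x)}|H_k|\,d\Ha^n\le M\,\Ha^n(\Gamma_k\cap B_r(x))\qquad\text{for all }r\le1 .
\]
By the Besicovitch covering theorem the other points have measure at most $C\sqrt{w_k}/M$. At good points the monotonicity formula \cite[Theorem 17.6]{Si} gives $\Ha^n(\Gamma_k\cap B_r(x))\le C_Mr^n$ for $r\le1$. Restrict $\mu^h$ to the good points and pass to a limit. We obtain a measure $\mu^M=\mu^M_t\otimes dt\le\mu$ such that $\mu_t^M(B_r(x))\le C_Mr^n$ for a.e. $t$ and all small balls, and such that $\mu-\mu^M$ has mass at most $C_T/M$ up to time $T$. Since $\mu_t^M\le C_M\Ha^n$, we have $\mu^M(Z)=0$. Letting $M\to\infty$ proves the claim.

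\emph{Step 2.} We claim that $\pa_t\chi$ is a Radon measure and that $|\pa_t\chi|\ll\mu$.

Fix $L\geq 1$, and let $l=Lh\le\sqrt h$ and $k\ge2$. If $|d_{k-1}(y)|\le l$, then $P(E^h_{k-1},B_{2l}(y))\ge cl^n$. Integrate this over the points $y\in A$ with $|d_{k-1}(y)|\le l$, and use Proposition \ref{prop:known}(iii) where $|d_{k-1}|>l$. For every Borel set $A$, with $2l$-neighborhood $A'$, we get
\[
|A\cap\Omega_k|\le CLh\,P(E^h_{k-1},A')+D_k/L .
\]
Summing over $k$ and letting $h\to0$ gives $|\pa_t\chi|(U)\le CL\,\mu(\bar U)+P(E_0)/L$ for every open set $U\Subset\R^{n+1}\times(0,\infty)$. So a compact $\mu$-null set has $|\pa_t\chi|$-measure at most $P(E_0)/L$ for every $L$, and the claim follows.

\emph{Step 3.} By Step 2 the set $\{\chi=1\}$ has locally finite perimeter in space-time. Let $\Sigma$ be its reduced boundary and $(\nu^x,\nu^t)$ its outer normal. We use the coarea formula and the slicing theorem \cite[Theorems 18.8 and 18.11]{Ma}. They give $\sigma=|\nu^x|\Ha^{n+1}\res\Sigma$ and $\nu_{E_t}=\nu^x/|\nu^x|$ $\sigma$-a.e. They also show that $Z=\Sigma\cap\{\nu^x=0\}$ satisfies $\Ha^n(Z_t)=0$ for a.e. $t$. By Steps 1 and 2, $|\pa_t\chi|(Z)=0$. Therefore
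\[
\pa_t\chi=-\nu^t\,\Ha^{n+1}\res\Sigma=v\sigma,\qquad v:=-\nu^t/|\nu^x| .
\]
The sets $N$ are provided by De Giorgi's structure theorem and the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:touch}
For $\sigma$-a.e. $(x,t)$ there is $\rho>0$ such that $d(x+s\nu_{E_t}(x),t)=s$ for all $|s|\le\rho$.
\end{lemma}

\begin{proof}
We treat $s>0$, as the other side is symmetric. Since $d(\cdot,t)$ is $1$-Lipschitz and vanishes on $\pa^*E_t$, it suffices to find one $s>0$ with $d(x+s\nu_{E_t}(x),t)=s$. Suppose that this fails on a set of positive measure. Then it fails everywhere on a compact set $N$ as in Lemma \ref{lem:velocity}, with $\sigma(N)>0$. We may assume that $N$ contains no point with $t\in\mathcal J$.

Let $(x_0,t_0)\in N$ and $e=\nu_{E_{t_0}}(x_0)$, and let $S$ be given by Proposition \ref{prop:contact}(iii). We claim that $S\cap N=\emptyset$ if $r$ is small, uniformly in $(x_0,t_0)$. Let $(x,t)\in S\cap N$, and let $y$ be the corresponding point. Since $F\in C^1$ and $|t-t_0|\le9r^2$, \eqref{chart} gives $\nu_{E_t}(x)=e+o(1)$ and $(x-x_0)\cdot e=o(r)$. Hence
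\[
(y-x)\cdot\nu_{E_t}(x)\ge r/8-o(r)>0 .
\]
By Proposition \ref{prop:contact}(i), the ball $B_{|x-y|}(y)$ lies essentially in $E_t$ or in its complement. The blow-up of $E_t$ at $x$ is a half-space with outer normal $\nu_{E_t}(x)$. It follows that the ball lies in the complement and that $y=x+d(y,t)\nu_{E_t}(x)$ with $d(y,t)>0$. This contradicts the choice of $N$.

Thus $\mu(Q_{3r}(x_0,t_0)\setminus N)\ge cr^{n+2}$ for all $(x_0,t_0)\in N$ and all small $r$. Choose a maximal disjoint family of cylinders $Q_{3r}(x_i,t_i)$ centered on $N$. The cylinders $Q_{6r}(x_i,t_i)$ cover $N$. Since $F$ is Lipschitz, $\sigma(N\cap Q_{6r}(x_i,t_i))\le C_Fr^{n+2}$. Therefore
\[
\sigma(N)\le C_F'\,\mu\Big(\bigcup_iQ_{3r}(x_i,t_i)\setminus N\Big).
\]
The right-hand side tends to zero with $r$, because $N$ is compact. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
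By Fatou's lemma, $\liminf_hw^h(t)$ is integrable on bounded intervals. Let $t$ be a time at which it is finite. By Allard's compactness theorem \cite[Theorem 42.7]{Si}, the boundaries $\pa^*E^h_t$ converge along a subsequence, depending on $t$, to an integral varifold $V$ with
\[
\|V\|\ge\Ha^n\res\pa^*E_t,\qquad\int|\mathbf H_V|^2\,d\|V\|\le\liminf_hw^h(t).
\]
So $E_t$ has generalized mean curvature, with the required bound. If \eqref{energy} holds at $t$, then the two measures have the same mass, and $V$ is the multiplicity one varifold of $\pa^*E_t$. It remains to prove the equation. We show that for a.e. $t$
\begin{equation}\label{law}
v(\cdot,t)=-H_{E_t}+\lambda(t)\qquad\Ha^n\text{-a.e. on }\pa^*E_t .
\end{equation}

Fix a set $N$ from Lemma \ref{lem:velocity}. A subset of the line has only countably many points which are isolated from the right. So, by Fubini's theorem, for $\sigma$-a.e. $(x,t)\in N$ there are $\tau_j\downarrow0$ such that
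\begin{equation}\label{later}
x_j:=(x',F(x',t+\tau_j))\in\pa^*E_{t+\tau_j}.
\end{equation}
Fix $t$ such that $E_t$ has generalized mean curvature, Proposition \ref{prop:contact}(ii) holds at a.e. point of $\{d(\cdot,t)\neq 0\}$, and \eqref{later} and Lemma \ref{lem:touch} hold at a.e. $x\in N_t$. Almost every $t$ has these properties.

By Menne's theorem, almost all of $N_t$ is covered by countably many compact sets $G$ of the following kind. The set $G$ lies in an oriented $C^2$-hypersurface $\mathcal M$. On $G$ we have $\nu_{E_t}=\nu_{\mathcal M}=:\nu$ and $H_{E_t}=H_{\mathcal M}$, property \eqref{later} holds, and Lemma \ref{lem:touch} holds with a single $\rho$. After decreasing $\rho$, the signed distance $\bar d_{\mathcal M}$ is of class $C^2$ near the set
\[
G_\rho=\{x+s\nu(x):x\in G,\ |s|<\rho\},
\]
and $d(\cdot,t)=\bar d_{\mathcal M}$ on $G_\rho$. At density points of $G_\rho$ the second order expansions of the two functions coincide. Hence, for a.e. $x\in G$ and a.e. $s\in(-\rho,\rho)$, the point $y=x+s\nu(x)$ satisfies
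\begin{equation}\label{ineqA}
s\big(\pa_td(y,t)-\Delta\bar d_{\mathcal M}(y)+\lambda(t)\big)\ge0 .
\end{equation}
On the other hand, $d(x_j,t+\tau_j)=0$ by \eqref{later}. Together with \eqref{chart} this gives
\[
|d(y,t+\tau_j)|\le|y-x_j|=|s|-\tau_j\operatorname{sign}(s)\,v(x,t)+o(\tau_j).
\]
Since $d(y,t)=s$, it follows that $s\,\pa_td(y,t)\le-s\,v(x,t)$. With \eqref{ineqA} we obtain
\[
s\big(v(x,t)+\Delta\bar d_{\mathcal M}(x+s\nu(x))-\lambda(t)\big)\le0 .
\]
Let $s\to0$ from both sides. As $\Delta\bar d_{\mathcal M}=H_{\mathcal M}$ on $\mathcal M$, this proves \eqref{law}.

In particular, $v\in L^2(\sigma)$ on bounded time intervals. Test $\pa_t\chi=v\sigma$ with functions of time only. Since $|E_t|$ is constant, $\int_{\pa^*E_t}v\,d\Ha^n=0$ for a.e. $t$. By \eqref{law} this means that
\begin{equation}\label{mult}
\lambda(t)=\bar H_{E_t}\qquad\text{for a.e. }t .
\end{equation}
The identity in Definition \ref{def:sol} now follows from $\pa_t\chi=v\sigma$ and from the continuity of $E_t$ at $t=0$.
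\end{proof}

\section{The planar case}

In this section $n=1$. Then $\Gamma_k$ is a finite union of disjoint Jordan curves of class $C^2$, and we write $\kappa_k=H_k$. Theorem \ref{thm2} will follow from the next proposition.

\begin{proposition}\label{prop:plane}
For a.e. $t_0>0$ there are an interval $I=(t_0,t_0+\tau)$, an integer $q$, a subsequence of $h$ and finitely many open squares with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\lambda=2\pi q/P_\infty$ a.e. in $I$.
\item For $t\in I$ the boundaries $\pa E^h_t$ lie in a fixed compact subset of the union of the squares. In each square they consist of a fixed number $m$ of ordered graphs.
\item These graphs converge in $C^1$, uniformly in $t$, to the graphs of functions $f_1\le\dots\le f_m$ with $\pa_tf_i,f_i''\in L^\infty(I;L^2)$ and
\begin{equation}\label{graphs}
\pa_tf_i=\frac{f_i''}{1+(f_i')^2}+\eps_i\lambda\sqrt{1+(f_i')^2},\qquad\eps_i\in\{\pm1\},\quad\eps_{i+1}=-\eps_i .
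\end{equation}
\end{enumerate}
\end{proposition}

We need four lemmas. The first is a ball condition; compare \cite{DS} for the unconstrained scheme.

\begin{lemma}\label{lem:reach}
There is $c>0$ such that, with $\rho=c\sqrt h$, both open discs of radius $\rho$ tangent to $\Gamma_k$ at any of its points are disjoint from $\Gamma_k$. In particular $|\kappa_k|\le1/\rho$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_k$ and $r=c_1\sqrt h$, with $c_1$ so small that $|\kappa_k|\le1/(100r)$. Compare $E^h_k$ with $E^h_k\cup B_r(x)$ and with $E^h_k\setminus B_r(x)$. If $c_1$ is small, Proposition \ref{prop:known}(i) gives $P(E_k^h,B_r(x))\le\pi r+Cr^2/\sqrt h<3.6\,r$. No component of $\Gamma_k$ lies inside $B_r(x)$, so every arc of $\Gamma_k\cap B_r(x)$ that meets $B_{r/10}(x)$ has length at least $1.8\,r$. Hence there is only one such arc. By the curvature bound we may take $\rho=r/20$.
\end{proof}

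The second lemma says that most of the length is transported over short distances, even through topological changes.

\begin{lemma}\label{lem:transport}
Let $1\le j<k$, $\tau=(k-j)h$ and $D=P_j-P_k$. There is a measure $\Pi$ on $\Gamma_j\times\Gamma_k$, with marginals at most $\Ha^1\res\Gamma_j$ and $\Ha^1\res\Gamma_k$ and with total mass $|\Pi|$, such that
\[
a^2:=\int|x-y|^2\,d\Pi\le C\tau D,\qquad b:=P_j-|\Pi|\le C(D+\tau+hw_j).
\]
\end{lemma}

\begin{proof}
Consider first one step, from $i-1$ to $i$. For $x\in\Gamma_{i-1}$ let $l(x)$ be the minimum of $\rho/2$ and $\inf\{|s|:x+s\nu_{i-1}(x)\in\Gamma_i\}$. The normal segment $\{|s|<l(x)\}$ misses $\Gamma_i$, so one half of it lies in $\Omega_i$. By Lemma \ref{lem:reach} these segments are disjoint, and the Jacobian $1+s\kappa_{i-1}$ is at least $1/2$ on them. Hence
\[
\int_{\Gamma_{i-1}}l^2\,d\Ha^1\le4\int_{\Omega_i}|d_{i-1}|\,dx\le4hD_i .
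\]
In particular, the set $G=\{l<\rho/2\}$ satisfies $\Ha^1(\Gamma_{i-1}\setminus G)\le CD_i$.

On $G$ choose a Borel function $u$ with $|u|=l$ and $\Phi(x):=x+u(x)\nu_{i-1}(x)\in\Gamma_i$. The inverse of $\Phi$ is the nearest point projection, whose differential at $\Phi(x)$ has norm $(1+u\kappa_{i-1})^{-1}$. By the area formula, the second marginal of
\[
\Pi_i=({\rm id},\Phi)_\#\big((1-|u\kappa_{i-1}|)\,\Ha^1\res G\big)
\]
is at most $\Ha^1\res\Gamma_i$. Moreover
\[
\int|x-y|^2\,d\Pi_i\le4hD_i,\qquad P_{i-1}-|\Pi_i|\le CD_i+\int_G|u\kappa_{i-1}|\,d\Ha^1\le C(D_i+hw_{i-1}).
\]

We compose these measures by induction. Suppose that the measure already constructed and $\Pi_i$ have marginals $f\Ha^1$ and $g\Ha^1$ on $\Gamma_{i-1}$. Restrict both so that this marginal becomes $\min\{f,g\}\Ha^1$, and glue them along it. Since $f,g\le1$, we have $\min\{f,g\}\ge f-(1-g)$, so the mass drops by at most $P_{i-1}-|\Pi_i|$. The bound for $b$ follows from Proposition \ref{prop:known}(iii). By Minkowski's inequality, $a\le\sum_i2\sqrt{hD_i}\le2\sqrt{\tau D}$.
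\end{proof}

The third lemma treats the steps in which little length is lost.

\begin{lemma}\label{lem:tame}
Let $A\ge1$ and $k\ge2$, and assume that $w_{k-1}\le A$ and $D_k\le Ah$. If $h$ is small depending on $A$, then $\Gamma_k=\{x+u(x)\nu_{k-1}(x):x\in\Gamma_{k-1}\}$, with the same orientation, where $|u|\le C_Ah^{2/3}$ and $|u_s|\le C_Ah^{1/12}$. Here $s$ is arclength on $\Gamma_{k-1}$. Moreover
\[
w_k\le w_{k-1}+C_Ah,\qquad\int_{\Gamma_k}\kappa_k=\int_{\Gamma_{k-1}}\kappa_{k-1},\qquad\Big|\lambda_kP_{k-1}-\int_{\Gamma_{k-1}}\kappa_{k-1}\Big|\le C_Ah^{1/12}.
\]
\end{lemma}

\begin{proof}
The function $d_{k-1}$ is $1$-Lipschitz and bounded by $C\sqrt h$ on $\Gamma_k$, and each component of $\Gamma_k$ has length at least $2\pi\rho$. Therefore $\max_{\Gamma_k}|d_{k-1}|^3\le C\int_{\Gamma_k}d_{k-1}^2\le CAh^2$. The second derivative of $d_{k-1}$ along $\Gamma_k$ is at most $3/\rho$. By interpolation, its first derivative is at most $C_Ah^{1/12}$.

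So the nearest point projection $\Gamma_k\to\Gamma_{k-1}$ is a local diffeomorphism. It is injective by Lemma \ref{lem:reach} applied to $\Gamma_k$. If it missed a component of $\Gamma_{k-1}$, or reversed the orientation of one, then $\Omega_k$ would contain a strip $\{\rho/4<\pm d_{k-1}<\rho/2\}$ along that component. This would give $Ah^2\ge hD_k\ge c\rho^3$, which is false for small $h$. The first claim follows.

Write $\tilde\kappa=\kappa_{k-1}$, and let $\kappa$ be $\kappa_k$ regarded as a function on $\Gamma_{k-1}$. Put
\[
J=\sqrt{(1+u\tilde\kappa)^2+u_s^2},\qquad\alpha=\arctan\frac{u_s}{1+u\tilde\kappa}.
\]
Then $J\,ds$ is arclength on $\Gamma_k$, and $\alpha$ is the angle between the two tangents, a $C^1$-function. Differentiating the tangent of $\Gamma_k$ and using \eqref{EL}, we get
\begin{equation}\label{angle}
\kappa J=\tilde\kappa-\alpha_s,\qquad u=h(\lambda_k-\kappa).
\end{equation}
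Integrating the first identity shows that the total curvatures agree. By Proposition \ref{prop:known}(iii) we have $\|\kappa\|_2\le C_A$ and $\|u\|_2\le C_Ah$. Since $u_s\alpha\ge u_s^2/2$, \eqref{angle} yields
\[
w_k=\int\kappa\tilde\kappa\,ds+\int\kappa_s\alpha\,ds\le\frac12w_{k-1}+\frac12\int\kappa^2\,ds-\frac h2\int\kappa_s^2\,ds .
\]
As $J\ge1-|u\tilde\kappa|$, we also have $\int\kappa^2\,ds\le w_k+\|\kappa\|_\infty^2\|u\|_2\|\tilde\kappa\|_2$. Hence
\[
w_k\le w_{k-1}+C_Ah\|\kappa\|_\infty^2-h\|\kappa_s\|_2^2 .
\]
Each component of $\Gamma_{k-1}$ has length at least $4\pi^2/A$, so $\|\kappa\|_\infty^2\le C_A(1+\|\kappa_s\|_2)$. This gives $w_k\le w_{k-1}+C_Ah$.

Finally, the volume constraint reads $\int(u+\frac12\tilde\kappa u^2)\,ds=0$, and so $|\int u\,ds|\le C_Ah^{5/3}$. The last claim follows from \eqref{angle} and $|J-1|\le C_Ah^{1/12}$.
\end{proof}

We now fix a time $t_0>0$ at which $P_\infty$ is differentiable and $\liminf_hw^h(t_0)<\infty$. Almost every $t_0$ is such. Put $k_0=\lfloor t_0/h\rfloor$, and choose $M>1+|P_\infty'(t_0)|$ and a subsequence along which $w_{k_0}\le M$. We consider only steps with $kh\le t_0+1$.

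A closed curve of length $l$ satisfies $\int\kappa^2\ge4\pi^2/l$. Hence every sequence of boundaries $\Gamma_k$ with bounded $w_k$ has a subsequence converging in $C^1$ to a finite family of closed immersed $W^{2,2}$-curves. We apply this to $\Gamma_{k_0}$ and denote by $\gamma$ the limit of $\Ha^1\res\Gamma_{k_0}$. The limit curves have no transversal crossings, since the $\Gamma_{k_0}$ are embedded. So each point of $\spt\gamma$ is the center of a square, equal to $(-r,r)^2$ in suitable coordinates, with the following property. In the doubled square the limit curves consist of some number $m$ of graphs through the center, with slopes at most $\eta/2$, where $\eta=1/(5m)$. We fix finitely many such squares whose concentric halves cover $\spt\gamma$. We also fix smooth functions $\phi_p\ge0$, supported in these halves, with $\sum_p\phi_p=1$ near $\spt\gamma$.

The same compactness gives the following fact.
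\begin{itemize}
\item[$(*)$] For every $M'$ there is a weak-$*$ neighborhood $\mathcal U$ of $\gamma$ with this property. If $w_k\le M'$ and $\Ha^1\res\Gamma_k\in\mathcal U$, then $\sum_p\phi_p=1$ on $\Gamma_k$, and in each slightly enlarged square $\Gamma_k$ consists of $m$ ordered graphs with slopes at most $\eta$. By shrinking $\mathcal U$, these can be made uniformly as close as we wish to the ordered limit graphs.
\end{itemize}
Indeed, any $C^1$-limit of such boundaries whose length measure is $\gamma$ has the same tangent lines as the limit of $\Gamma_{k_0}$. It therefore consists of graphs, and the multiplicity of $\gamma$ determines their number and their ordered heights.

In the fourth lemma it is essential that $A_0$ does not depend on $M'$.

\begin{lemma}\label{lem:static}
There are $A_0,\eps_0>0$ such that for every $M'\ge M+1$ the neighborhood $\mathcal U$ can be chosen so that the following holds. Let $j<k$, $w_j\le M+1$ and $w_k\le M'$, and let the length measures of $\Gamma_j$ and $\Gamma_k$ belong to $\mathcal U$. If $\tau=(k-j)h$ and $D=P_j-P_k$ satisfy $D+\tau\le\eps_0$, then $D\le A_0\tau$.
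\end{lemma}

\begin{proof}
In this proof the constants may depend on $M$, on the squares and on the functions $\phi_p$, but not on $M'$. In a fixed square, let $f_1<\dots<f_m$ be the graphs of $\Gamma_j$ and $g_1<\dots<g_m$ those of $\Gamma_k$. Write $f=f_i$, $g=g_i$ and $\phi=\phi_p$. By the convexity of $z\mapsto\sqrt{1+z^2}$ and an integration by parts,
\begin{align*}
\int\Big(\phi(x,f)\sqrt{1+f'^2}-\phi(x,g)\sqrt{1+g'^2}\Big)dx
&\le C\int_{-r/2}^{r/2}|f-g|\,dx+\int\frac{\phi(x,f)f'}{\sqrt{1+f'^2}}(f-g)'\,dx\\
&\le C\int_{-r/2}^{r/2}(1+|f''|)|f-g|\,dx .
\end{align*}
Only the curvature of $\Gamma_j$ appears here. Summing over $i$ and over the squares gives
\begin{equation}\label{static1}
D\le C\sum_{p}\sum_{i}\|f_i-g_i\|_{L^2(-r/2,r/2)} .
\end{equation}

Let $\Pi$, $a$ and $b$ be as in Lemma \ref{lem:transport}. We claim that
\begin{equation}\label{static2}
\|f_i-g_i\|^2_{L^2(-r/2,r/2)}\le C(a^2+b^3).
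\end{equation}
Let $\beta$ be $\Ha^1\res\Gamma_j$ minus the first marginal of $\Pi$, and let $\omega(B)=\int_{B\times\Gamma_k}|x-y|^2\,d\Pi$. The total masses of $\beta$ and $\omega$ are $b$ and $a^2$. For an interval $K$ write $\hat K=K\times(-r,r)$.

Take $|x_0|<r/2$ with $U=|g_i(x_0)-f_i(x_0)|>0$. Put $l=U/(4\eta)$ and $K=(x_0-l,x_0+l)$. By $(*)$ we may assume that $l$ is much smaller than $r$. Suppose that $g_i(x_0)>f_i(x_0)$. In the other case one uses the graphs $f_i,\dots,f_m$ in place of $f_1,\dots,f_i$. On $K$ we have
\[
f_i\le f_i(x_0)+U/4,\qquad g_i\ge f_i(x_0)+3U/4 .
\]
Let $B$ be the union of the graphs of $f_1,\dots,f_i$ over $\{|x-x_0|<l-U/2\}$. The points of $\Gamma_k$ at distance less than $U/2$ from $B$ lie on the graphs of $g_1,\dots,g_{i-1}$ over $K$. The length of $B$ exceeds the length of these graphs by at least
\[
i(2l-U)-(i-1)(2+\eta^2)l\ge(2-4m\eta-m\eta^2)\,l\ge l .
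\]
This excess is either not transported by $\Pi$, or is moved by at least $U/2$. Hence $l\le\beta(\hat K)+4U^{-2}\omega(\hat K)$, which implies
\[
lU^2\le C\big(\beta(\hat K)^3+\omega(\hat K)\big).
\]
On the part of the fivefold interval $5K$ inside $(-r/2,r/2)$ we have $|f_i-g_i|\le4U$. By Vitali's covering lemma there are disjoint intervals $K$ of this kind whose fivefold enlargements cover $\{f_i\ne g_i\}\cap(-r/2,r/2)$. Summing over them proves \eqref{static2}.

By \eqref{static1}, \eqref{static2} and Lemma \ref{lem:transport}, $D\le C\sqrt{\tau D}+C(D+\tau)^{3/2}$. For small $\eps_0$ this gives $D\le A_0\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:plane}}]
Let $A=\max\{2A_0,4M\}$, and call a step $k$ \emph{tame} if $D_k\le Ah$. By Proposition \ref{prop:known}(iii) there is $M'\ge M+1$ such that $w_k\le M'$ for all tame steps. Let $\mathcal U$ be given by $(*)$ and Lemma \ref{lem:static} for this $M'$. Choose $\tau_0<1/2$ so small that, with $k_2=\lfloor(t_0+2\tau_0)/h\rfloor$, the following hold for small $h$:
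\begin{itemize}
\item $P_{k_0}-P_{k_2}\le2M\tau_0$, \ $(2M+3)\tau_0\le\eps_0$ \ and \ $C_A\tau_0\le1$;
\item $\Ha^1\res\Gamma_k\in\mathcal U$ for $k_0\le k\le k_2$.
\end{itemize}
The first inequality follows from $|P_\infty'(t_0)|<M$. The second item follows from Lemma \ref{lem:transport}, which gives, for Lipschitz functions $\phi$,
\[
\Big|\int_{\Gamma_k}\phi-\int_{\Gamma_{k_0}}\phi\Big|\le Ca\operatorname{Lip}\phi+2b\sup|\phi| .
\]

We claim that all steps $k$ with $k_0<k\le k_0+\tau_0/h$ are tame. Otherwise let $j+1$ be the first one that is not. By Lemma \ref{lem:tame} and induction, $w_j\le M+C_A\tau_0\le M+1$. At most $2M\tau_0/(Ah)\le\tau_0/(2h)$ steps between $k_0$ and $k_2$ fail to be tame. So there is a first tame step $k>j+1$, and $k\le k_2$. Then
\[
P_j-P_k>(k-j-1)Ah\ge\tfrac12A(k-j)h\ge A_0(k-j)h,
\]
which contradicts Lemma \ref{lem:static}. This proves the claim.

Thus Lemma \ref{lem:tame} applies at all these steps, and $w_k\le M+1$. Take $\tau=\tau_0/2$. Then (ii) follows from $(*)$. The total curvature of $\Gamma_k$ is a bounded integer multiple of $2\pi$, independent of $k$. Along a subsequence it is a constant $2\pi q$. The last estimate of Lemma \ref{lem:tame} then gives (i), and it shows that $\lambda_k$ is bounded.

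Denote by $f_{i,k}$ the $i$-th graph of $\Gamma_k$ in a square. Distinct graphs are at vertical distance at least $\rho$, whereas the bijection in Lemma \ref{lem:tame} moves points by $o(\rho)$ and turns tangents by $o(1)$. Hence it maps the $i$-th graph to the $i$-th graph. Let $\eps_i=1$ if $E_k^h$ lies just below this graph, and $\eps_i=-1$ otherwise. These signs alternate in $i$ and do not depend on $k$. Along a subsequence they do not depend on $h$ either. Uniformly in $x$ and $k$,
\[
f_{i,k}(x)-f_{i,k-1}(x)=(1+o(1))\,\eps_i\,d_{k-1}(x,f_{i,k}(x))\sqrt{1+f_{i,k}'(x)^2},
\]
and so by \eqref{EL}
\[
\frac{f_{i,k}-f_{i,k-1}}h=(1+o(1))\Big(\frac{f_{i,k}''}{1+(f'_{i,k})^2}+\eps_i\lambda_k\sqrt{1+(f'_{i,k})^2}\Big).
\]
The functions $f_{i,k}$ are bounded in $W^{2,2}$, and their difference quotients in time are bounded in $L^2$. By the Arzel\`a--Ascoli theorem they converge in $C^1$, uniformly in time, along a subsequence. Passing to the limit gives (iii).
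\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Consider the times $t_0$ for which Proposition \ref{prop:plane} holds but which lie in none of the intervals $I$. Their own intervals are pairwise disjoint, so there are only countably many such times. Hence countably many intervals $I$ cover almost all of $(0,\infty)$, and we may argue on one of them. In each square, $\pa^*E_t$ consists, up to a null set, of the points that lie on an odd number of the graphs of $f_1,\dots,f_m$.

Suppose that $q\ne0$. Almost everywhere on $\{f_i=f_{i+1}\}$ the derivatives that appear in \eqref{graphs} agree for the two functions. Since $\eps_{i+1}=-\eps_i$ and $\lambda\ne0$, this set is null. So for a.e. $t\in I$ the varifold of $\pa^*E_t$ is, in each square, the sum of all the graphs. In particular $P(E_t)=P_\infty(t)$.

Suppose that $q=0$. Then \eqref{graphs} is the curve shortening equation, and the $f_i$ are smooth by parabolic regularity. The difference $f_{i+1}-f_i\ge0$ solves a linear parabolic equation. By the strong maximum principle, at each time any two of the graphs either coincide or are disjoint. So the varifold of $\pa^*E_t$ is, in each square, the sum of some of the graphs.

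In both cases, for a.e. $t\in I$, the multiplicity one varifold of $\pa^*E_t$ is locally a finite sum of $W^{2,2}$-graphs. Its first variation is therefore in $L^2$. By Theorem \ref{thm1} the flat flow is a distributional solution. The last assertion follows from the case $q\neq0$ and \eqref{mult}.
\end{proof}

\end{document}
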